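\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{R}^2_+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Blow-up in the harmonic map flow with free boundary]{A short proof of singularity formation in the harmonic map flow with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sire, Wei and Zheng used inner-outer gluing to show that the harmonic map flow with free boundary
\[
u_t=\Delta u\ \text{ in }\HH\times(0,T),\qquad
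u\in\mathbb S^1,\ \ \partial_yu\perp T_u\mathbb S^1\ \text{ on }\partial\HH\times(0,T)
\]
can blow up at any finite set of boundary points, with a half-harmonic map as profile and with scale $k^*(T-t)/|\log(T-t)|^2$. We give a short proof of their theorem, in which the constants $k^*$ can also be prescribed. The derivative $u_{\bar z}$ obeys a maximum principle, so $u$ is a Blaschke product times a controlled factor. The rate then comes from testing $u_{\bar z}$ against one explicit solution of the backward heat equation. No linearized operator is inverted.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian manifold $M$ with boundary, a target $N\subset\R^n$ with second fundamental form $\Gamma$, and a closed submanifold $\Sigma$ of $N$. On maps that send $\partial M$ into $\Sigma$, the gradient flow of the Dirichlet energy is
\begin{equation}\label{e:general}
\begin{cases}
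\partial_tu-\Delta u=\Gamma(u)(\nabla u,\nabla u)&\text{in }M,\\
u\in\Sigma,\quad \partial_\nu u\perp T_u\Sigma&\text{on }\partial M.
\end{cases}
\end{equation}
Its existence theory goes back to Hamilton \cite{Ham}, Ma \cite{Ma} and Struwe \cite{St91}. Bubbling and partial regularity were studied more recently in \cite{JLZ,HSSW,DHS}. Chen and Lin \cite{CL} found singular solutions in higher dimensions, and asked whether \eqref{e:general} can become singular when $M$ is a planar domain and $N=\R^n$. Sire, Wei and Zheng \cite{SWZ} showed that it can, for the problem
\begin{equation}\label{e:main}
\begin{cases}
u_t=\Delta u&\text{in }\HH\times(0,T),\\
u\in\mathbb S^1,\quad \partial_yu\perp T_u\mathbb S^1&\text{on }\partial\HH\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\HH,
\end{cases}
\end{equation}
where $u$ takes values in $\R^2$.

We identify $\R^2$ with $\C$ and write $z=x+iy$. The stationary solutions of \eqref{e:main} with finite energy are the extensions of half-harmonic maps. By Millot and Sire \cite{MS} they are the finite Blaschke products and their conjugates. The basic one is
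\[
\omega(z)=i\,\frac{z-i}{z+i}=\left(\frac{2x}{x^2+(y+1)^2},\ \frac{x^2+y^2-1}{x^2+(y+1)^2}\right),\qquad \omega(\infty)=i .
\]
We prove the main theorem of \cite{SWZ} in the following form.

\begin{theorem}\label{t:main}
Let $q_1,\dots,q_k\in\partial\HH$ be distinct, let $k_1^*,\dots,k_k^*>0$, and put
\[
\lambda_j^*(t)=k_j^*\,\frac{T-t}{|\log(T-t)|^2}.
\]
For every sufficiently small $T>0$ there is a smooth $u_0$, equal to $\omega(\infty)$ outside a compact set, for which the solution $u_q$ of \eqref{e:main} blows up at time $T$ exactly at $q_1,\dots,q_k$. Moreover, there is $u_*\in C(\overline{\HH})$ with $u_*-\omega(\infty)\in H^1(\HH)$ such that
\[
\mathcal R=u_q-u_*-\sum_{j=1}^k\left[\omega\Big(\frac{z-q_j}{\lambda_j^*}\Big)-\omega(\infty)\right]
\]
satisfies $\|\mathcal R\|_{L^\infty(\HH)}+\|\nabla\mathcal R\|_{L^2(\HH)}\to0$ as $t\nearrow T$. Also $u_q-u_*\to0$ in $L^2(\HH)$, and
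\[
|\nabla u_q(\cdot,t)|^2\rightharpoonup|\nabla u_*|^2+2\pi\sum_{j=1}^k\delta_{q_j}\quad\text{as }t\nearrow T.
\]
\end{theorem}

\begin{remark}
In \cite{SWZ} the $k_j^*$ are produced by the construction, while here they are arbitrary. The statement there says that $u_*\in H^1$ and that $\mathcal R\to0$ in $H^1$. On the whole half plane this has to be read in the Dirichlet norm, as above. Indeed, $|u_*|=1$ on $\partial\HH$. Also $\omega-\omega(\infty)=2/(z+i)$ is not square integrable, whereas $u(t)-u_*\in L^2$ for every solution of finite energy. On bounded sets, Theorem \ref{t:main} gives convergence in the full $H^1$ norm.
\end{remark}

For the harmonic map flow into $\mathbb S^2$, blow-up was discovered by Chang, Ding and Ye \cite{CDY}. The same rate was predicted in \cite{BHK}, and established by Rapha\"el and Schweyer \cite{RS} under symmetry and by D\'avila, del Pino and Wei \cite{DPW} without it. The proof in \cite{SWZ} adapts the gluing scheme of \cite{DPW}; see \cite{LSWZ} for a related construction. It needs a corrected approximate solution, the nondegeneracy of $\omega$, weighted linear theories for an inner and an outer problem, and the solution of an integro-differential equation for the scale.

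We use none of these. We take true solutions with explicit initial data and estimate $w=u_{\bar z}$. There are three observations.
\begin{enumerate}
\item $|w|^2$ is subcaloric, and its boundary condition has a good sign. Hence $w$ stays small however concentrated $u$ becomes.
\item If $U$ is the Blaschke product with the same zeros as $u$, then $\log(u/U)$ is the Cauchy transform of $w/u$. This controls the shape of $u$ at all scales.
\item Let $\tau=T-t$, $r=|z-q_j|$, and let $G$ be the backward heat kernel at $(q_j,T)$. Then $G\log(r/\tau)$ solves the backward heat equation for $r>0$, and vanishes at $r=\tau$. The bubble forces $w$ to be nearly zero there, so the integral of $\Im w$ against this function is almost conserved.
\end{enumerate}
Heuristically, (3) makes $\Im w$ proportional to $1/|\log\tau|$ at $r=\sqrt\tau$. The flux of $\Im w$ into the bubble is then proportional to $1/|\log\tau|^2$, and this flux is $-\dot\lambda$. Once this is made precise, the Poincar\'e--Miranda theorem selects the initial data. The argument relies on the complex structure and is special to $\Sigma=\mathbb S^1$.

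Several of these ideas have precedents. The antiholomorphic energy was used for the flow on closed surfaces by Topping \cite{Top} and by Liu and Yang \cite{LY}. The work closest to (1) is that of Song and Waldron \cite{SW}, who bound $\bar\partial u$ for almost-holomorphic flows and deduce an upper bound for the blow-up scale. He, Li and Song \cite{HLS} improved that bound by a logarithmic factor. Estimating a first order factor of the linearized operator is central in \cite{RS}. Observation (2) is a form of the Bers--Vekua similarity principle \cite{Vek}. The Gaussian weight comes from Struwe's monotonicity formula \cite{St88}, and is combined with a weighted Poincar\'e inequality in \cite{Wal}. The function in (3) is the Appell transform of $\log r$. Topological shooting is a standard device, see for instance \cite{CMM}.

\section{Construction of the initial data}

\subsection{Setting up the problem.}
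Problem \eqref{e:main} is invariant under rotations of the target. We construct a solution $u$ that equals $1$ at infinity, and take $u_q=iu$ at the end. Throughout,
\[
\tau=T-t,\qquad s=|\log\tau|,\qquad s_0=|\log T|,\qquad \delta=1/s_0 .
\]
A dot denotes $d/dt$, and $d/ds=\tau\,d/dt$. Implicit constants depend only on the $q_j$ and $k_j^*$, and $T$ is small in terms of these. We identify $\partial\HH$ with $\R$, write $B_r(z)$ for discs and $B_r^+$ for upper half discs, and integrate over $\HH$ when no domain is shown.

Besides standard linear parabolic theory \cite{LSU}, we use two facts of complex analysis \cite[Chapter 4]{AIM}. First, the Cauchy transform $\mathcal Cg=(\pi z)^{-1}*g$ solves $\partial_{\bar z}\mathcal Cg=g$. It maps $L^1\cap L^8(\C)$ boundedly into the functions in $C^{3/4}(\C)$ that vanish at infinity. Second, by Plancherel's theorem,
\begin{equation}\label{e:planch}
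\|\nabla H\|_{L^2(\C)}=2\|H_{\bar z}\|_{L^2(\C)}\quad\text{if $H$ is bounded and }H_{\bar z}\in L^2(\C).
\end{equation}

Since the domain is not compact, we include the local theory. Let $C_0^1$ be the space of $C^1$ functions on $\overline{\HH}$ that vanish at infinity together with their gradients.

\begin{prop}\label{p:local}
Let $u_0\in1+C_0^1$ be smooth, satisfy the boundary conditions in \eqref{e:main}, and have $|u_0|\le1$. Then \eqref{e:main} has a unique maximal solution $u\in1+C([0,T_+);C_0^1)$, which depends continuously on $u_0$ on compact time intervals. It satisfies $|u|\le1$, and all its derivatives are bounded on compact subintervals of $(0,T_+)$. If $T_+<\infty$, then $\nabla u$ is unbounded as $t\nearrow T_+$.
\end{prop}

\begin{proof}
The unknowns $\varrho=\frac12(1-|u|^2)$ and $v=e^\varrho u$ turn \eqref{e:main} into
\[
\varrho_t-\Delta\varrho=|\nabla u|^2,\qquad
v_t-\Delta v=(|\nabla u|^2-|\nabla\varrho|^2)v-2e^\varrho\,\nabla\varrho\cdot\nabla u,
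\]
where $u=e^{-\varrho}v$, with the linear boundary conditions $\varrho=0$ and $v_y=0$. The Dirichlet and Neumann heat semigroups gain one derivative in the supremum norm at the cost $Ct^{-1/2}$. The usual contraction argument therefore solves this semilinear system for $(\varrho,v-1)\in C_0^1$, with uniqueness, continuous dependence, and continuation as long as the $C^1$ norm is bounded. Schauder estimates give the higher derivatives.

Conversely, for such a solution $u=e^{-\varrho}v$ is caloric, and $u_y=-\varrho_yu$ on $\R$. The function $\sigma=2\varrho+|u|^2-1$ is caloric, vanishes initially, and satisfies $\sigma_y=-2\varrho_y\sigma$ on $\R$. Hence $\sigma=0$, and $u$ solves \eqref{e:main}. Finally $\varrho\ge0$ by the maximum principle.
\end{proof}

\subsection{The definition of $u_0$.}
For points $\zeta_j=\xi_j+i\lambda_j\in\HH$ we write
\[
U_j=\frac{z-\zeta_j}{z-\bar\zeta_j}=-i\,\omega\Big(\frac{z-\xi_j}{\lambda_j}\Big),\qquad U=\prod_{j=1}^kU_j .
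\]
Each bubble will have four parameters: a rate constant $\kappa_j$, the scale $\lambda_j$, the centre $\xi_j$ and a phase $\alpha_j$. Their tolerances are
\[
W_1=s^{-1/4},\qquad W_2=\tau s^{-11/5},\qquad W_3=\tau^{5/4},\qquad W_4=\tau^{1/3}.
\]
For $p=(p_{j,l})$ in the cube $Q=[-\frac34,\frac34]^{4k}$, set
\[
(\kappa_j^0,\lambda_j^0,\xi_j^0,\alpha_j^0)=(k_j^*,\lambda_j^*(0),q_j,0)+\big(p_{j,l}W_l(0)\big)_{l=1}^4 ,
\]
and let $U^0$ be the product with zeros $\xi_j^0+i\lambda_j^0$.

Fix a smooth cut-off $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Fix $r_0\in(0,1)$ with $|q_i-q_j|\ge5r_0$ for $i\ne j$, and let $R=3+\max|q_j|$. Put
\[
\eta_j=\eta\Big(\frac{|z-q_j|}{r_0}\Big),\qquad
\vartheta=\sum_{j=1}^k\eta_j\,\big(\alpha_j^0+\delta\kappa_j^0(x-q_j)\big),
\]
and define
\begin{equation}\label{e:u0}
u_0=\begin{cases}e^{i\vartheta}U^0&\text{for }|z|\le R,\\ \exp\big(\eta(|z|/R)\log U^0\big)&\text{for }|z|\ge R.\end{cases}
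\end{equation}
In the second line $U^0=1+O(T)$ and the logarithm is the principal one. On $\R$ we have $|U^0|=1$, and the normal derivatives of $\arg U^0$, of $\vartheta$ and of the cut-off vanish. So Proposition \ref{p:local} applies to $u_0$. We denote the solution by $u$ and its lifespan by $T_+(p)$.

\subsection{Estimate of the antiholomorphic derivative.}
Let
\[
w=u_{\bar z},\qquad g=w/u,\qquad f=\Im g .
\]
Then $w$ is caloric and $u_t=4w_z$.

\begin{lemma}\label{l:w}
For $0<t<\min(T,T_+)$ we have
\begin{equation}\label{e:bdry}
\Re(\bar uw)=0,\qquad -\partial_y|w|^2\le4|w|^3\qquad\text{on }\R,
\end{equation}
and, including $t=0$,
\begin{equation}\label{e:w}
|w|\lesssim\delta e^{-|z|/2},\qquad y|\nabla w|\lesssim\delta\qquad\text{in }\HH .
\end{equation}
\end{lemma}

\begin{proof}
On $\R$ we have $u_x=iau$ and $u_y=bu$ with $a,b$ real, and $b\le0$ because $|u|\le1$. Thus $w=ifu$ with $f=\frac12(a+b)$, and $a\ge-2|w|$. Since $u_t$ is also a real multiple of $iu$, the product $\bar ww_z$ is real. Now $w_y=i(2w_z-w_x)$ and $\bar ww_x=ff_x+iaf^2$, so
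\[
\partial_y|w|^2=2\Re(\bar ww_y)=2a|w|^2\ge-4|w|^3 .
\]

By \eqref{e:u0} and $|\nabla U^0|\lesssim1/y$, the function $w(\cdot,0)$ is supported in $|z|\le2R$ and satisfies \eqref{e:w}. As long as $|w|\le\frac14$, the subcaloric function $|w|^2$ satisfies $-\partial_y|w|^2\le|w|^2$ on $\R$. The functions $e^{2t\pm x-y}$ are caloric and satisfy this boundary condition with equality. By comparison, $|w|^2\le C\delta^2e^{2t-|x|-y}$. Since $\delta$ is small, $|w|$ never reaches $\frac14$, and the first bound in \eqref{e:w} follows. The second is the interior gradient estimate for the heat equation in $B_{y/2}(z)$, which holds down to $t=0$ because of the bound on $\nabla w(\cdot,0)$.
\end{proof}

\section{The factorization scheme}

Let $\varepsilon_0>0$ be a small constant, fixed in the next proof. Let $\mathcal O$ be the set of $(p,t)$ with $p\in Q$ and $0\le t<\min(T,T_+(p))$ such that $u(\cdot,t)$ has zeros $\zeta_1,\dots,\zeta_k\in\HH$ with
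\[
|\zeta_j-q_j|<\tau/2,\qquad \|u-U\|_{L^\infty}<\varepsilon_0 .
\]
It contains $Q\times\{0\}$.

\begin{lemma}\label{l:fact}
The set $\mathcal O$ is open in $Q\times[0,T)$, and the following hold on it.
\begin{enumerate}
\item[(i)] $|u-U|\le\frac12|U|$. In particular the $\zeta_j$ are the only zeros of $u$, and the principal logarithm $\varphi=\log(u/U)$ is uniformly bounded.
\item[(ii)] The $\zeta_j$ are continuous in $(p,t)$ and $C^1$ in $t$, with $|\dot\zeta_j|\lesssim1$.
\item[(iii)] Extend $\varphi$ and $g$ to $\C$ by $\varphi(\bar z)=-\overline{\varphi(z)}$ and $g(\bar z)=-\overline{g(z)}$. Then $\varphi=\mathcal Cg$.
\item[(iv)] Let $g'$ equal $0$ in the discs $B_{\lambda_j}(\zeta_j)$ and $B_{\lambda_j}(\bar\zeta_j)$, and $g$ elsewhere. Let $h=\mathcal Cg'$. Then $|g'|\lesssim\delta e^{-|z|/2}$, $\|h\|_{C^{3/4}}\lesssim\delta$, and
\begin{equation}\label{e:fact}
|u-Ue^h|\lesssim\tau\ \text{ in }\HH,\qquad|\varphi-h|\lesssim\tau\ \text{ on }\R .
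\end{equation}
In particular $\|u-U\|_{L^\infty}\lesssim\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros are well separated, so in $\HH$
\begin{equation}\label{e:U}
|U|^{-1}\lesssim1+\sum_j\frac{\lambda_j}{|z-\zeta_j|},\qquad |U|\le\min\Big(1,\frac{|z-\zeta_j|}{\lambda_j}\Big).
\end{equation}
In $B_{\lambda_j/2}(\zeta_j)$ we have $|\Delta(u-U)|=4|w_z|\lesssim\delta/\lambda_j$. The gradient estimate for Poisson's equation gives $|\nabla(u-U)|\lesssim\varepsilon_0/\lambda_j+\delta$ in $B_{\lambda_j/4}(\zeta_j)$. As $u-U$ vanishes at $\zeta_j$, we get $|u-U|\lesssim(\varepsilon_0+\delta)|U|$ in this disc. Outside these $k$ discs $|U|\gtrsim1$. This proves (i) for a suitable $\varepsilon_0$.

By (i) and \eqref{e:U}, the differential of $u$ at $\zeta_j$ has an inverse of norm $O(\lambda_j)$. The implicit function theorem shows that $\mathcal O$ is open, and gives (ii) because $|\dot\zeta_j|\lesssim\lambda_j|u_t(\zeta_j)|\lesssim\delta$ by \eqref{e:w}.

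Since $\Re\varphi=0$ on $\R$, the extended $\varphi$ is continuous across $\R$. It is bounded, so the points $\zeta_j,\bar\zeta_j$ are removable and $\varphi_{\bar z}=g$ in $\C$ in the sense of distributions. By \eqref{e:w} and \eqref{e:U},
\begin{equation}\label{e:g}
|g|\lesssim\delta e^{-|z|/2}\Big(1+\sum_j\frac{\lambda_j}{|z-\zeta_j|}\Big)\quad\text{in }\HH .
\end{equation}
Both $\varphi$ and $\mathcal Cg$ vanish at infinity, so Liouville's theorem gives (iii).

The bounds for $g'$ and $h$ follow from \eqref{e:g}. Integrating \eqref{e:g} over the discs gives
\[
|\varphi-h|=|\mathcal C(g-g')|\lesssim\sum_j\lambda_j\Big(1+\log^+\frac{\lambda_j}{|z-\zeta_j|}\Big)\quad\text{in }\overline{\HH}.
\]
The logarithms vanish on $\R$. By \eqref{e:U} they are bounded after multiplication by $|U|$. Since $|u-Ue^h|\lesssim|U||\varphi-h|$, we obtain \eqref{e:fact}.
\end{proof}

On $\mathcal O$ we define the two remaining parameters by
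\begin{equation}\label{e:kappa}
i\alpha_j=\varphi(q_j,t),\qquad
\kappa_j=4\int f\,\eta_j\,G(z-q_j,t)\log^+\frac{|z-q_j|}{\tau},
\end{equation}
where
\[
G(z,t)=\frac1{2\pi\tau}e^{-|z|^2/4\tau},\qquad G_t+\Delta G=0,\qquad\int G=1 .
\]
They are continuous in $(p,t)$. By Lemma \ref{l:fact}(iv),
\begin{equation}\label{e:local}
|u-e^{i\alpha_j}U_j|\lesssim\tau+|z-q_j|^{3/4}\quad\text{for }|z-q_j|\le2r_0 .
\end{equation}
Put
\[
(X_{j,1},X_{j,2},X_{j,3},X_{j,4})=(\kappa_j-k_j^*,\ \lambda_j-\lambda_j^*,\ \xi_j-q_j,\ \alpha_j).
\]
We call $(p,t)\in\mathcal O$ \emph{trapped} if $|X_{j,l}(t)|<W_l(t)$ for all $j,l$. This is an open condition.

At $t=0$ the parameters $\lambda_j,\xi_j,\alpha_j$ equal $\lambda_j^0,\xi_j^0,\alpha_j^0$. In $B_{r_0}^+(q_j)$ we have $g=i\vartheta_{\bar z}=\frac i2\delta\kappa_j^0$. The integral of the weight in \eqref{e:kappa} is $\frac s2+O(1)$, so $\kappa_j(0)=\kappa_j^0+O(\delta)$. Therefore
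\begin{equation}\label{e:X0}
X_{j,l}(0)=(p_{j,l}+o(1))W_l(0)\quad\text{as }T\to0,
\end{equation}
uniformly in $p$, and every $(p,0)$ is trapped. Let $[0,t^*(p))$ be the maximal interval on which $(p,t)$ is trapped.

\section{Estimates for the parameters}

In this section we prove the following.

\begin{prop}\label{p:osc}
If $T$ is small, then for all $p\in Q$, all $j,l$ and all $0\le t\le t'<t^*(p)$,
\[
|X_{j,l}(t')-X_{j,l}(t)|\le\tfrac12W_l(t).
\]
\end{prop}

Fix $p$ and $j$. We translate $q_j$ to $0$, drop the index from the parameters, write $z=re^{i\theta}$, and work on $[0,t^*)$. There $\lambda$ is comparable to $\tau/s^2$, $|\xi|\le\tau^{5/4}$ and $|\kappa|\lesssim1$. By \eqref{e:local},
\begin{equation}\label{e:near}
|u-U_j|\lesssim\tau^{1/3}+r^{3/4}\quad\text{for }r\le2r_0 .
\end{equation}
On the half annulus $A=\{\tau\le r\le2r_0\}\cap\overline{\HH}$ we have $|u|\gtrsim1$, and so
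\begin{equation}\label{e:eps}
|u-1|+|u^{-1}-1|+|f-\Im w|\lesssim\varepsilon(r):=\frac\lambda r+\tau^{1/3}+r^{3/4}\quad\text{in }A .
\end{equation}
Write $\av v(r)=\frac1\pi\int_0^\pi v(re^{i\theta})\,d\theta$, and define
\[
F=\av{\Im w},\qquad M=\int|w|^2G,\qquad D=\tau\int|\nabla w|^2G,\qquad m=\frac\kappa{2s}.
\]

\subsection{A flux identity.}
For $\tau\le r\le2r_0$ let
\[
P(r,t)=\lambda-\frac1\pi\int_{B_r^+}f .
\]
Then $P_r=-r\av f$. By \eqref{e:g}, $|P-\lambda|+r|P_r|\lesssim r^2$.

\begin{lemma}\label{l:flux}
We have $P_t=-rF_r+E$, where
\begin{equation}\label{e:E}
\int_\tau^{2r_0}|E|\Big(1+\frac{sr^2}\tau\Big)e^{-r^2/4\tau}\,\frac{dr}r\lesssim s^{-2}(1+\sqrt D).
\end{equation}
\end{lemma}

\begin{proof}
In the annulus $|\zeta|<|z|<3r_0$, the function $\log U=\sum_i\log U_i$ is holomorphic, and it is imaginary on $\R$. So its Laurent coefficients are imaginary, and that of $1/z$ is $-2i\lambda$. Hence $\Im\av{e^{i\theta}\log U}=-2\lambda/r$. Next, $\varphi_{\bar z}=g$ and $\varphi$ is imaginary on $\R$, so Stokes' theorem gives $\int_{B_r^+}f=\frac{\pi r}2\Im\av{e^{i\theta}\varphi}$. With $\log u=\log U+\varphi$ we obtain
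\[
P=-\frac r2\Im\av{e^{i\theta}\log u}.
\]
Since $u_t=4w_z$ and $2re^{i\theta}w_z=rw_r-iw_\theta$,
\begin{align*}
P_t&=-\Im\av{u^{-1}(rw_r-iw_\theta)}\\
&=-rF_r+\tfrac1\pi\Re\big(w(-r)-w(r)\big)+O\big(\varepsilon\,r\av{|\nabla w|}\big).
\end{align*}
By \eqref{e:bdry}, $|\Re w|\le|u-1||w|$ on $\R$. Thus $|E|\lesssim\varepsilon(1+r\av{|\nabla w|})$.

Consider the measure $e^{-r^2/4\tau}dr/r$ on $[\tau,2r_0]$. The $L^2$ norm of $r\av{|\nabla w|}$ is at most $\sqrt{2D}$. The $L^1$ and $L^2$ norms of $\varepsilon(1+sr^2/\tau)$ are $O(\lambda/\tau+s\tau^{1/3})=O(s^{-2})$. Now \eqref{e:E} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Poincar\'e inequalities.}
The next lemma says that $w$ is nearly $0$ at the scale of the bubble and nearly $im$ at the parabolic scale. Let $r_1=\sqrt\tau/s^2$.

\begin{lemma}\label{l:poinc}
We have
\begin{gather}
|F(\tau)|+|F(r_1)-m|\lesssim\sqrt{D\log s}+s^{-2},\label{e:F}\\
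-Cs^{-3}\le M-m^2\le CD+Cs^{-3}.\label{e:V}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=\int wG$ and $c(r)=\av w(r)$. The Gaussian Poincar\'e inequality, applied to the even extension of $w$, gives
\[
M-|\mu|^2=\int|w-\mu|^2G\le2D .
\]
On $B^+_{\sqrt\tau}$ the weight $\tau G$ is comparable to $1$. So the trace inequality gives $|c(\sqrt\tau)-\mu|\lesssim\sqrt D$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:circles}
|c(r)-c(r')|\lesssim\sqrt{D\log(r'/r)}\quad\text{for }r\le r'\le\sqrt\tau .
\end{equation}
Since $\Re(\bar uw)=0$ on $\R$, the Poincar\'e and trace inequalities on $B_r^+$ give
\[
\frac1r\int_{-r}^r|\Re(\bar u\,c(r))|^2dx\le\frac1r\int_{-r}^r|w-c(r)|^2dx\lesssim D\quad\text{for }r\le\sqrt\tau .
\]
We use this twice. First take $r=\lambda$. By \eqref{e:near}, $u(\lambda x)$ is uniformly close to $(x-i)/(x+i)$ for $|x|\le1$, and this function covers half of $\mathbb S^1$. Hence $|c(\lambda)|\lesssim\sqrt D$. Next take $r=\sqrt\tau$. On $[r/2,r]$ we have $u=1+O(\tau^{1/3})$, and hence $|\Re\mu|\lesssim\sqrt D+\tau^{1/3}$.

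By definition $m=\int f\eta_j\ell\,G$, where $\ell=\frac2s\log^+(r/\tau)$. Since $|\ell-1|\le\frac2s|\log(r/\sqrt\tau)|$, we have $\int(\eta_j\ell-1)^2G\lesssim s^{-2}$. Together with \eqref{e:eps}, this gives
\begin{equation}\label{e:mmu}
|m-\Im\mu|\lesssim\sqrt M/s+\tau^{1/3}.
\end{equation}
Recall that $|m|\lesssim1/s$. From $M\le2D+|\mu|^2$ we get $M\lesssim D+s^{-2}+M/s^2$, so $M\lesssim D+s^{-2}$. Then \eqref{e:mmu} becomes
\[
|m-\Im\mu|\lesssim\sqrt D/s+s^{-2}.
\]
This gives the upper bound in \eqref{e:V}. It also gives \eqref{e:F}, by \eqref{e:circles}, because $\log(\tau/\lambda)$ and $\log(\sqrt\tau/r_1)$ are $O(\log s)$. For the lower bound in \eqref{e:V} we may assume $M\le m^2$. Then \eqref{e:mmu} gives $m^2\le|\mu|^2+Cs^{-3}\le M+Cs^{-3}$.
\end{proof}

\subsection{Estimate of $\kappa$.}
Let $\Psi=4\eta_jG\log(r/\tau)$, so that
\[
\kappa=\int_Af\Psi=-\pi\int_\tau^{2r_0}P_r\Psi\,dr .
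\]
The function $\Psi$ vanishes at $r=\tau$ and near $r\ge 2r_0$ to infinite order. Since $\partial_t\log(r/\tau)=1/\tau$ and $2\nabla G\cdot\nabla\log r=-G/\tau$, it satisfies
\[
\Psi_t+\Delta\Psi=0\quad\text{for }0<r<r_0 .
\]
We differentiate $\kappa$, use Lemma \ref{l:flux}, and integrate by parts twice in $r$:
\begin{align*}
\dot\kappa&=\int_Af\Psi_t+\pi\int_\tau^{2r_0}(-rF_r+E)\Psi_r\,dr\\
&=\int_A(f-\Im w)\Psi_t+\int_A\Im w\,(\Psi_t+\Delta\Psi)+\pi\tau F(\tau)\Psi_r(\tau)+\pi\int_\tau^{2r_0}E\Psi_r\,dr .
\end{align*}
Multiply by $\tau$. The first term becomes $O(s\tau^{1/3})$, by \eqref{e:eps} and the bound $\tau|\Psi_t|\lesssim s(1+r^2/\tau)G$. The second comes only from $r\ge r_0$ and is $O(\tau)$. The third is at most $2|F(\tau)|$. The fourth is controlled by \eqref{e:E}, because $\tau r|\Psi_r|\lesssim(1+sr^2/\tau)e^{-r^2/4\tau}$. By \eqref{e:F} we conclude that
\begin{equation}\label{e:kappas}
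\Big|\frac{d\kappa}{ds}\Big|\lesssim\sqrt{D\log s}+s^{-2}.
\end{equation}

It remains to bound $D$. We set $D=0$ after time $t^*$.

\begin{lemma}\label{l:D}
For $\sigma\ge s_0$ we have $\int_\sigma^{\sigma+1}D\,ds\lesssim\sigma^{-3}$. Consequently
\begin{equation}\label{e:D}
\int_\sigma^{\sigma+1}\sqrt{D\log s}\,ds\lesssim\sigma^{-4/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\partial_t-\Delta)|w|^2=-2|\nabla w|^2$, and $G_y=0$ on $\R$. So \eqref{e:bdry} gives
\begin{equation}\label{e:mono}
\frac{dM}{ds}\le-2D+4\tau\int_\R|w|^3G\,dx\le-2D+C\sqrt\tau .
\end{equation}
By \eqref{e:kappas},
\[
\Big|\frac{d(m^2)}{ds}\Big|\le Cs^{-2}\sqrt{D\log s}+Cs^{-3}\le D+Cs^{-3}.
\]
Therefore $V=M-m^2$ satisfies
\begin{equation}\label{e:Vs}
\frac{dV}{ds}+D\le Cs^{-3}.
\end{equation}
At $t=0$ we have $|w|\le\frac12\delta\kappa^0$ in $B^+_{r_0}$, and $m=\frac12\delta\kappa^0+O(\delta^2)$. Hence $V\le Cs_0^{-3}$ initially. By \eqref{e:V} and \eqref{e:Vs}, $dV/ds+c_0V\le Cs^{-3}$ for a constant $c_0>0$. Gronwall's inequality gives $V\le Cs^{-3}$, and so $|V|\lesssim s^{-3}$ by \eqref{e:V}. Now integrate \eqref{e:Vs}.
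\end{proof}

Summing \eqref{e:D} over unit intervals in \eqref{e:kappas}, we obtain
\begin{equation}\label{e:osc1}
|\kappa(t')-\kappa(t)|\lesssim s^{-1/3}.
\end{equation}
Here and in \eqref{e:osc2}--\eqref{e:osc4}, $t\le t'<t^*$ and the right side is evaluated at $t$.

\subsection{Estimate of $\lambda$.}
Let $L=\log(r_1/\tau)=\frac s2-2\log s$ and
\[
\tilde\lambda=\frac1L\int_\tau^{r_1}P\,\frac{dr}r=\int_0^1P(\tau^{1-\sigma}r_1^\sigma,t)\,d\sigma .
\]
Then $|\tilde\lambda-\lambda|\lesssim r_1^2=\tau s^{-4}$. When we differentiate the last integral, the motion of the radius contributes $O(\sup r|P_r|/\tau)=O(s^{-4})$. By Lemma \ref{l:flux} and \eqref{e:F},
\begin{align*}
\frac{d\tilde\lambda}{dt}&=\frac{F(\tau)-F(r_1)}L+\frac1L\int_\tau^{r_1}E\,\frac{dr}r+O(s^{-4})\\
&=-\frac\kappa{s^2}+O\Big(\frac{\sqrt{D\log s}}s+\frac{\log s}{s^3}\Big).
\end{align*}
On the other hand $\dot\lambda^*=-k^*s^{-2}+O(s^{-3})$ and $|\kappa-k^*|\le s^{-1/4}$. Integrating with $dt=e^{-s}ds$ and using \eqref{e:D}, we get
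\begin{equation}\label{e:osc2}
|(\lambda-\lambda^*)(t')-(\lambda-\lambda^*)(t)|\lesssim\tau s^{-9/4}.
\end{equation}

\subsection{Estimate of $\xi$.}
Let
\[
Z=\partial_xU_j=\frac{2i\lambda}{(z-\bar\zeta)^2},\qquad\chi=\eta\Big(\frac{|z-\xi|}{\sqrt\tau}\Big),\qquad I=\Re\int(u-U_j)\bar Z\chi .
\]
On the support of $\chi$ we have $|u-U_j|\lesssim\tau^{1/3}$ by \eqref{e:near}. Also $\int|Z|\chi\lesssim\lambda s$, and $\int|\partial_t(Z\chi)|\lesssim s$ because $|\dot\zeta|\lesssim1$. Hence $|I|\lesssim\tau^{4/3}$ and
\[
\dot I=4\Re\int w_z\bar Z\chi-\Re\int(\partial_tU_j)\bar Z\chi+O(s\tau^{1/3}).
\]
Since $Z$ is holomorphic, the first term equals
\[
-4\Re\int w\bar Z\chi_z-2\Im\int_\R w\bar Z\chi\,dx .
\]
The integral over $\HH$ is $O(\lambda/\sqrt\tau)$. On $\R$ we have $w=ifu$ and $Z=i|Z|U_j$, so $|\Im(w\bar Z)|\le|w||Z||u-U_j|$. As $\int_\R|Z|\,dx=2\pi$, the boundary integral is $O(\tau^{1/3})$.

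For the second term, $\partial_tU_j=-\big(\dot\xi+\dot\lambda(z-\xi)/\lambda\big)Z$ and $|Z|^2\chi$ is even in $x-\xi$. So this term equals $\dot\xi\int|Z|^2\chi=\pi\dot\xi+O(\tau)$. Altogether $\dot I=\pi\dot\xi+O(s\tau^{1/3})$, and
\begin{equation}\label{e:osc3}
|\xi(t')-\xi(t)|\lesssim s\tau^{4/3}.
\end{equation}

\subsection{Estimate of $\alpha$.}
Consider the fixed point $z=i\sqrt{T-t}$. By \eqref{e:local}, at both times $t$ and $t'$ the value of $u$ there differs from the current $e^{i\alpha}$ by $O(\tau^{3/8})$. By \eqref{e:w}, $|u_t|\lesssim\tau^{-1/2}$ at this point, so $u$ changes by $O(\tau^{1/2})$ between the two times. As $|\alpha|\le1$,
\begin{equation}\label{e:osc4}
|\alpha(t')-\alpha(t)|\lesssim\tau^{3/8}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:osc}]
As $T\to0$, the right sides of \eqref{e:osc1}, \eqref{e:osc2}, \eqref{e:osc3} and \eqref{e:osc4} are $o(W_1)$, $o(W_2)$, $o(W_3)$ and $o(W_4)$ respectively.
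\end{proof}

\section{Solving the shooting problem}

We now prove Theorem \ref{t:main} in four steps.

\medskip
{\bf Step 1}. \emph{If $t^*<T$, then $\nabla u$ is bounded on $\HH\times[0,t^*)$. If $t^*=T$, it is bounded outside any neighbourhood of $\{q_1,\dots,q_k\}$.}

Only times near $t^*$ matter. Since $u$ is bounded and caloric, only points near $\R$ matter. In the region in question $U$ is uniformly Lipschitz in $(z,t)$, and $|U|=1$ on $\R$. So on half cylinders $B_\rho^+(x_0)\times[t^*-\rho^2,t^*)$, with $x_0\in\R$ and a fixed small $\rho$, we have $|U|\ge\frac12$ and $\log U$ has a bounded branch. There $g$ is bounded, and $\Phi=\log U+\varphi$ is a bounded branch of $\log u$. It satisfies
\[
\Phi_t-\Delta\Phi=4g\,\Phi_z,\qquad \Re\Phi=\partial_y\Im\Phi=0\ \text{ on }\R .
\]
The reflection $\Phi(\bar z)=-\overline{\Phi(z)}$ gives a bounded strong solution, in a full cylinder, of a linear heat system with bounded first order coefficients. Interior $W^{2,1}_p$ estimates bound $\nabla\Phi$, and hence $\nabla u$.

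\medskip
{\bf Step 2}. \emph{There is $p\in Q$ with $t^*(p)=T$.}

For each pair $n=(j,l)$ define
\[
Q_n^\pm=\{p\in Q:\ \pm X_n(t)>\tfrac12W_l(t)\text{ for some }t<t^*(p)\}.
\]
These sets are open in $Q$, because being trapped is an open condition and $X_n$ is continuous. By Proposition \ref{p:osc}, once $|X_n|$ exceeds $\frac12W_l$ the sign of $X_n$ cannot change. So $Q_n^+\cap Q_n^-=\emptyset$. By \eqref{e:X0}, $Q_n^\pm$ contains the face $\{p_n=\pm\frac34\}$. Thus the continuous function
\[
d_n(p)=\operatorname{dist}(p,Q\setminus Q_n^+)-\operatorname{dist}(p,Q\setminus Q_n^-)
\]
is positive on $Q_n^+$ and negative on $Q_n^-$, and in particular on the two faces. The Poincar\'e--Miranda theorem \cite{Kul} states that $4k$ continuous functions on a $4k$-dimensional cube, the $n$-th of which has opposite signs on the $n$-th pair of faces, have a common zero. Fix such a zero $p$. It lies in none of the sets $Q_n^\pm$, so
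\[
|X_{j,l}|\le\tfrac12W_l\quad\text{on }[0,t^*)\text{ for all }j,l .
\]

Suppose $t^*<T$. Then $T_+>t^*$ by Step 1 and Proposition \ref{p:local}. The $\zeta_j$ converge as $t\nearrow t^*$ to zeros of $u(\cdot,t^*)$ in $\HH$, with $|\zeta_j-q_j|\le\tau/4$. By Lemma \ref{l:fact}(iv), $\|u-U\|_{L^\infty}\le C\delta<\varepsilon_0$ in the limit. So $(p,t^*)\in\mathcal O$, and it is trapped by continuity. By openness this contradicts the maximality of $t^*$.

From now on we use this $p$. As $t\nearrow T$,
\begin{equation}\label{e:limits}
\lambda_j/\lambda_j^*\to1,\qquad(\xi_j-q_j)/\lambda_j\to0,\qquad\alpha_j\to0 .
\end{equation}
By Lemma \ref{l:fact}(i), $|\nabla u(\zeta_j)|\gtrsim1/\lambda_j$. Together with Step 1, this shows that $u$ blows up at time $T$ exactly at $q_1,\dots,q_k$.

\medskip
{\bf Step 3}. \emph{Convergence in $L^\infty$ and $L^2$.}

Being bounded and caloric, $u(\cdot,t)$ converges in $C^\infty_{\rm loc}(\HH)$ to a limit $u_*$, and $|u_*|\ge\frac12$ by Lemma \ref{l:fact}(i). So $g$ and $g'$ converge almost everywhere to a function $g_*$. By dominated convergence $g'\to g_*$ in $L^1\cap L^8(\C)$, and so $h\to\varphi_*:=\mathcal Cg_*$ uniformly. By \eqref{e:fact},
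\[
u_*=e^{\varphi_*}\in C(\overline{\HH}),\qquad \varphi_*(q_j)=\lim_{t\nearrow T} i\alpha_j=0,\qquad\|u-Uu_*\|_{L^\infty}\to0 .
\]
Now $U-1$ tends to $0$ uniformly away from the $q_j$, and $u_*(q_j)=1$. Hence $(U-1)(u_*-1)\to0$ uniformly, that is,
\begin{equation}\label{e:unif}
\|u-u_*-(U-1)\|_{L^\infty}\to0 .
\end{equation}

Repeat the computation \eqref{e:mono} with $\eta(|z|/R')$ in place of $G$, and let $R'\to\infty$. By \eqref{e:w} this gives $u_t=4w_z\in L^2(\HH\times(0,T))$. As $u_0-1$ has compact support, $u-1\to u_*-1$ in $L^2$. By \eqref{e:planch} we also have $\nabla\varphi_*\in L^2$. Thus $u_*-1\in H^1(\HH)$.

\medskip
{\bf Step 4}. \emph{Convergence in energy.}

The substitution $z=\xi_j+\lambda_jz'$ turns $|\nabla U_j|^2\,dx\,dy$ into a fixed measure of mass $2\pi$. For fixed $z'\ne i$, the bounded functions $\varphi$, $\varphi_*$ and $\prod_{i\ne j}U_i-1$ tend to $0$; for $\varphi$ this follows from \eqref{e:local} and \eqref{e:limits}. Since $|\nabla U|\le\sum_j|\nabla U_j|$, dominated convergence gives
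\begin{equation}\label{e:dom}
\big\|(|\varphi|+|\varphi_*|)\nabla U\big\|_{L^2}+\Big\|\nabla U-\sum_j\nabla U_j\Big\|_{L^2}\to0 .
\end{equation}
Let $\beta=|U|$, extended evenly to $\C$. Applying \eqref{e:planch} to $\beta(\varphi-\varphi_*)$, we get
\[
\|\beta\nabla(\varphi-\varphi_*)\|_{L^2}\lesssim\|\beta(g-g_*)\|_{L^2}+\|(\varphi-\varphi_*)\nabla\beta\|_{L^2}.
\]
The first term on the right tends to $0$ by dominated convergence, because $\beta|g|\le2|w|$ in $\HH$. The second tends to $0$ by \eqref{e:dom}. From $u=Ue^\varphi$ and $u_*=e^{\varphi_*}$ we have
\[
\nabla(u-u_*-U)=(e^\varphi-1)\nabla U+u\,\nabla(\varphi-\varphi_*)+(u-u_*)\nabla\varphi_* .
\]
The first term tends to $0$ in $L^2$ by \eqref{e:dom}. So does the second, since $|u|\le\frac32\beta$, and so does the third, by dominated convergence.

Combining this with \eqref{e:unif} and \eqref{e:dom}, and noting that $U-1-\sum_j(U_j-1)\to0$ uniformly, we find that
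\[
u-u_*-\sum_{j=1}^k(U_j-1)\to0\quad\text{in the norm }\|\cdot\|_{L^\infty}+\|\nabla\cdot\|_{L^2}.
\]
This norm is invariant under dilations and horizontal translations. By \eqref{e:limits} we may therefore replace $iU_j$ by $\omega((z-q_j)/\lambda_j^*)$. Finally, $|\nabla U_j|^2\rightharpoonup2\pi\delta_{q_j}$, and the products of gradients of distinct functions among $u_*,U_1,\dots,U_k$ tend to $0$ in $L^1$. This gives the limit of $|\nabla u|^2$. Multiplying $u_0$, $u$ and $u_*$ by $i$ yields Theorem \ref{t:main}. \qed

\end{document}
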